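\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pb}{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gT}{\mathfrak{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OSp}{\mathrm{OSp}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Superfriezes of arbitrary order]
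{Superfriezes and supersymmetric difference operators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morier-Genoud, Ovsienko and Tabachnikov identified superfriezes with
supersymmetric Hill equations of order $\frac32$, and proved a glide symmetry
for generic superfriezes. We extend both theorems to every order, and more
generally to every type $(p|q)$, for all tame friezes over any supercommutative
ring. In half-integer order $\frac k2$ the friezes are given by a rule on
adjacent $k\times k$ blocks, and generic ones are automatically tame. We also
obtain a Gale duality and answer two questions on the supervariety of order
$\frac32$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A frieze pattern of Coxeter~\cite{Cox,CoCo} is a strip of numbers whose adjacent
$2\times2$ determinants are equal to $1$. The diagonals of a generic frieze
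solve a second order difference equation with antiperiodic solutions, which
accounts for the periodicity and the glide symmetry of the pattern. A similar
picture holds in any order. The tame $\SL_p$-friezes of Bergeron and
Reutenauer~\cite{BR} are equivalent to equations of order $p$ with
(anti)periodic solutions, and these equations have a Gale
duality~\cite{MOST,Kr}; see~\cite{DH} for a recent interpretation.

Morier-Genoud, Ovsienko and Tabachnikov~\cite{MOT} found a supersymmetric
version of Coxeter's case, with $\OSp(1|2)$ in place of $\SL_2$ and an operator
of order $\frac32$. Their two main theorems say that a superfrieze with
invertible even entries has a glide symmetry, and that the supervariety of
superfriezes is isomorphic to the supervariety $\E_n$ of Hill equations. They
asked for a theory of higher order generalizing $\SL_p$-friezes, and conjectured
that certain equations of order $\frac52$ correspond to an analog of
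$2$-friezes. They also posed three problems on $\E_n$, the first of which was
solved by Ustinov in an appendix to their paper. Superfriezes and closely
related objects have since appeared in connection with cluster
superalgebras~\cite{OS,LMRS}, decorated super Teichm\"uller spaces~\cite{MOZ},
representation theory~\cite{CFGS} and continued fractions~\cite{CO}. The
superfriezes in these works all have order $\frac32$, and we know of no
treatment of higher orders.

Our goal is to prove the two theorems in all orders. We work with operators of
type $(p|q)$, whose solution spaces have rank $p|q$. Order $\frac k2$
corresponds to $p=\lceil k/2\rceil$ and $q=\lfloor k/2\rfloor$.

The main results are Theorems~\ref{Iso}, \ref{Glide} and~\ref{RuleThm}. The
first identifies tame superfriezes of type $(p|q)$ with Hill operators of the
same type. The second gives their periodicity and glide symmetry. Both hold over
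any supercommutative ring, with no genericity assumption. The third shows that,
for odd $k$, a rule on the adjacent $k\times k$ blocks of a strip is enough:
every generic solution of this rule is tame, and so is periodic and comes from a
Hill operator. For the other types, the tameness equations are themselves the
frieze rule. In order $\frac32$ we recover the theorems of~\cite{MOT}, with
genericity replaced by a condition that is necessary and sufficient for a
superfrieze to come from a Hill equation (Theorem~\ref{Three}).

Our method is to write the frieze of an operator as the difference of its two
triangular inverses. The frieze closes up exactly when the operator divides
$\Id-\sigma T^n$, where $T$ is the shift and $\sigma$ is a matrix of signs. For
scalar operators this divisibility criterion, and its relation to Gale duality,
are due to Krichever~\cite{Kr}. Scalar operators over noncommutative rings,
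which include those of type $(p|p)$, are studied by Hand and
Izosimov~\cite{HI}. Noncommutative analogs of Coxeter's friezes are studied
in~\cite{CHJ}. The use of tameness follows~\cite{BR,MOST}.

Section~\ref{OpSec} treats the operators and their Gale duality.
Section~\ref{FrSec} treats the friezes, and ends with orders $\frac32$ and
$\frac52$. In Section~\ref{EnSec} we answer Problems~2 and~3 of~\cite{MOT}: the
supervariety $\E_n$ is isomorphic to the odd vector bundle defined by Coxeter's
friezes if and only if $n\not\equiv2\pmod4$, and for odd $n$ its generic part,
taken modulo the parity involution, is the supermoduli space $\gM_{0,n}$.
Section~\ref{OpenSec} lists some questions that we leave open.

\section{Supersymmetric difference operators of arbitrary order}\label{OpSec}

In this section we define the operators, attach to each of them an array of
solutions, and characterize the operators whose solutions are (anti)periodic.
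Throughout, $\Rc$ is a supercommutative ring. The facts on supermatrices that we
use are collected in the Appendix.

\subsection{The classical case}

Consider the equations
$$
V_i+a^1_iV_{i-1}+\cdots+a^{p-1}_iV_{i-p+1}+(-1)^pV_{i-p}=0
$$
all of whose solutions satisfy $V_{i+n}=(-1)^{p-1}V_i$. By~\cite{MOST}, they
form a variety isomorphic to that of tame $\SL_p$-friezes of width $n-p-1$, and
also to the variety of such equations of order $n-p$. We will not need these
results. The operators below couple two such equations, of orders $p$ and $q$,
by odd coefficients.

\subsection{Operators of type $(p|q)$}

An \emph{array} is a matrix $K$ over $\Rc$, with rows and columns labeled by
$\Z\times\{0,1\}$, whose entry $K^{\mu\nu}_{ij}$ in row $(i,\mu)$ and column
$(j,\nu)$ has parity $\mu+\nu$. We call $i-j$ the \emph{degree} of this entry.
We write $K_{ij}$ for the $2\times2$ matrix $(K^{\mu\nu}_{ij})$, and $K[I,J]$
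for the submatrix with rows $I$ and columns $J$. The arrays of degree bounded
below form a ring, and so do the arrays of degree bounded above. A \emph{band}
array is one that belongs to both rings.

Fix $p,q\geq1$, and put $d_0=p$, $d_1=q$, $d=\min(p,q)$.

\begin{defn}
An \emph{operator of type $(p|q)$} is an array $L$ such that $L_{ii}=\Id$,
$$
L^{\mu\nu}_{ij}=0\qquad\text{unless}\qquad 0\leq i-j\leq\min(d_\mu,d_\nu),
$$
and the leading coefficients $L^{\mu\mu}_{i,i-d_\mu}$ are invertible.
\end{defn}

With $X_i=(V_i,W_i)^t$, the equation $LX=0$ is a system
\begin{equation}\label{Sys}
\begin{aligned}
V_i+\sum_{t=1}^{p}a^t_iV_{i-t}+\sum_{t=1}^{d}\beta^t_iW_{i-t}&=0,\\
W_i+\sum_{t=1}^{d}\gamma^t_iV_{i-t}+\sum_{t=1}^{q}b^t_iW_{i-t}&=0.
\end{aligned}
\end{equation}
No periodicity of the coefficients is assumed. The $2\times2$ matrices
$$
\Lambda_i=\bigl(L^{\mu\nu}_{i,\,i-d_\nu}\bigr),\qquad
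\Lambda'_j=\bigl(L^{\mu\nu}_{j+d_\mu,\,j}\bigr)
$$
are invertible, because their diagonal entries are.

For $p\geq q$, we call $L$ \emph{unimodular} if, for all $i$,
\begin{equation}\label{Uni}
\Ber\Lambda_i=(-1)^{p-q},\qquad
\prod_{s=q}^{p-1}\bigl((-1)^pa^p_{i+s}\bigr)=1.
\end{equation}
For $p=q+1$ this means that $a^p_i=(-1)^p$ and $b^q_i=(-1)^q$. For $p<q$ we use
the same definition after exchanging $V$ and $W$.

\subsection{Operators of order $\frac k2$}\label{OrderSec}

The shift and parity operators of~\cite{MOT} act on sequences $V+\xi W$, where
$\xi$ is odd, by
$$
\gT(V+\xi W)_i=W_i-\xi V_{i-1},\qquad \Pi(V+\xi W)_i=W_i+\xi V_i.
$$
For $k\geq2$, consider
\begin{equation}\label{Lk}
\cL=\gT^k+U_{k-1}\gT^{k-1}+\cdots+U_2\gT^2+\Pi^k,
\end{equation}
where $U_s=u_s+\xi u'_s$ is a sequence of parity $k-s$. We have
$$
\gT^{2t}(V+\xi W)_i=(-1)^t(V_{i-t}+\xi W_{i-t}),\quad
\gT^{2t+1}(V+\xi W)_i=(-1)^t(W_{i-t}-\xi V_{i-t-1}).
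$$
If $k=2q+1$, then $\cL(V+\xi W)=0$ is therefore the system~\eqref{Sys} of type
$(q+1|q)$ with
\begin{align*}
a^t&=(-1)^t(u'_{2t}+u_{2t-1}),&\beta^t&=(-1)^t(u'_{2t+1}-u_{2t}),\\
b^t&=(-1)^tu_{2t+1},&\gamma^t&=(-1)^tu_{2t},
\end{align*}
where $U_1=U_{k+1}=0$ and $U_k=1$. One obtains in this way exactly the
unimodular operators with $\beta^q=-\gamma^q$. If $k=2p$, the same computation
gives operators of type $(p|p)$ with $a^p=b^p=(-1)^p$ and $\beta^p=0$, which are
again unimodular.

\begin{ex}
For $k=3$ and $U_2=\beta+\xi a$ we get the equation studied in~\cite{MOT}:
\begin{equation}\label{Hill3}
V_i=a_iV_{i-1}-V_{i-2}-\beta_iW_{i-1},\qquad W_i=W_{i-1}+\beta_iV_{i-1}.
\end{equation}
The system of order $\frac52$ written in matrix form in~\cite[\S3.2]{MOT} is
\begin{equation}\label{Hill5}
\begin{aligned}
V_i&=a_iV_{i-1}-a'_iV_{i-2}+V_{i-3}+\beta_iW_{i-1},\\
W_i&=(a'_i-1)W_{i-1}-W_{i-2}+\beta'_iV_{i-1}.
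\end{aligned}
\end{equation}
These are the unimodular systems of type $(3|2)$ with $\beta^2=\gamma^2=0$ and
$a^2+b^1=1$.
\end{ex}

\subsection{Solutions and the fundamental array}

The \emph{windows} are the sets
$$
I_i=\{(t,\mu):\ i-d_\mu<t\leq i\},\qquad
J_j=\{(t,\nu):\ j\leq t<j+d_\nu\}.
$$
Each has $p$ even and $q$ odd elements. For an array $F$ we put
$P_{ij}=F[I_i,J_j]$.

\begin{lem}\label{Init}
A solution of $LX=0$ is determined by its restriction to $I_i$, which is
arbitrary. The same holds for the solutions of $YL=0$ and the window $J_j$. The
transfer matrix $\cA_i$, defined by $X[I_i]=\cA_iX[I_{i-1}]$, satisfies
$\Ber\cA_i=(-1)^{p-q}\Ber\Lambda_i$.
\end{lem}

\begin{proof}
The two rows of $L$ with index $i$ are supported on $I_{i-1}\cup I_i$. Their
block on $I_i\setminus I_{i-1}$ is $\Id$, and their block on
$I_{i-1}\setminus I_i$ is $\Lambda_i$. So the recurrence can be solved in both
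directions. After a cyclic permutation of its even rows and of its odd rows,
$\cA_i$ is block triangular with diagonal blocks $-\Lambda_i$ and $\Id$, which
gives its Berezinian. For $YL=0$, use the columns of $L$ and $\Lambda'_j$.
\end{proof}

Since $L$ is unitriangular, it has an inverse $G^+$ supported in degrees
$\geq0$, with $G^+_{ii}=\Id$. To construct a second inverse, let $\Delta$ be the
array whose only nonzero entries are $\Delta^{\mu\mu}_{i,i-d_\mu}=1$. The arrays
$L\Delta^{-1}$ and $\Delta^{-1}L$ are supported in degrees $\leq0$, with
diagonal blocks $\Lambda_i$ and $\Lambda'_i$. So $L$ has an inverse
$$
G^-=\Delta^{-1}(L\Delta^{-1})^{-1}=(\Delta^{-1}L)^{-1}\Delta^{-1}
$$
of degree bounded above. The two formulas show that $(G^-)^{\mu\nu}$ is
supported in degrees $\leq-\max(d_\mu,d_\nu)$.

\begin{defn}
The \emph{fundamental array} of $L$ is $F=G^+-G^-$.
\end{defn}

By construction $LF=FL=0$, and
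\begin{equation}\label{Top}
F_{jj}=\Id,\qquad
F^{\mu\nu}_{ij}=0\quad\text{for}\quad-\max(d_\mu,d_\nu)<i-j<0.
\end{equation}

\begin{prop}\label{Fund}
All the blocks $P_{ij}$ of the fundamental array are invertible, and
\begin{equation}\label{Rank}
F=F[\,\cdot\,,J_j]\;P_{ij}^{-1}\;F[I_i,\,\cdot\,].
\end{equation}
The operator $L$ is unimodular if and only if $\Ber P_{ij}=1$ for all $i,j$.
\end{prop}

\begin{proof}
Restrict the identity $LG^-=\Id$ to $J_j\times J_j$. The rows $J_j$ of $L$
involve only $I_{j-1}$ and indices $(t,\nu)$ with $t\geq j$, and $G^-$ vanishes
on the latter rows in the columns $J_j$. Hence
$$
L[J_j,I_{j-1}]\,P_{j-1,j}=-\Id.
$$
We may assume $p\geq q$. The entry of $L$ in row $(j+s,\mu)$ and column
$(j-d_\nu+s',\nu)$ vanishes for $s>s'$. So $L[J_j,I_{j-1}]$ is block triangular,
with diagonal blocks $\Lambda_{j+s}$ for $0\leq s<q$ and $a^p_{j+s}$ for
$q\leq s<p$. Thus $P_{j-1,j}$ is invertible, and
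$$
(\Ber P_{j-1,j})^{-1}=(-1)^{p-q}\prod_{s=0}^{q-1}\Ber\Lambda_{j+s}
\prod_{s=q}^{p-1}a^p_{j+s}.
$$
Since $P_{ij}=\cA_iP_{i-1,j}$, all the blocks are invertible. Their Berezinians
are all $1$ exactly when $\Ber\cA_i=\Ber P_{i-1,i}=1$ for all $i$, and this
is~\eqref{Uni}. Finally, the columns of the two sides of~\eqref{Rank} are
solutions that agree on $I_i$.
\end{proof}

\subsection{Hill operators and Gale duality}

Fix $n>\max(p,q)$ and put $\sigma=\diag((-1)^{p-1},(-1)^{q-1})$. Let $\tau$ be
the array whose only nonzero blocks are $\tau_{i,i-n}=\sigma$.

\begin{defn}
An operator $L$ of type $(p|q)$ is a \emph{Hill operator} if every solution of
$LX=0$ satisfies $X_{i+n}=\sigma X_i$. We write $\E_{p|q,n}$ for the space of
Hill operators, and $\E_n$ for the space of Hill equations of the
form~\eqref{Hill3}.
\end{defn}

The \emph{strip} of an array $F$ is the array $M$ that equals $F$ in degrees
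$0,\ldots,n-1$ and vanishes in the other degrees.

\begin{prop}\label{Crit}
Let $F$ be the fundamental array of $L$. The following are equivalent.
\begin{enumerate}
\item[(a)] $L$ is a Hill operator.
\item[(b)] $F_{i+n,j}=\sigma F_{ij}$ for all $i,j$.
\item[(c)] $F_{i,j+n}=F_{ij}\sigma$ for all $i,j$.
\item[(d)] $F$ satisfies the boundary condition
\begin{equation}\label{Bot}
F_{j+n,j}=\sigma,\qquad
F^{\mu\nu}_{ij}=0\quad\text{for}\quad n-\max(d_\mu,d_\nu)<i-j<n.
\end{equation}
\item[(e)] $LM=\Id-\tau$ for some band array $M$.
\end{enumerate}
In this case $M$ is the strip of $F$, and also $ML=\Id-\tau$.
\end{prop}

\begin{proof}
The columns of $F$ span the solutions, so (a) is equivalent to (b).
By~\eqref{Top}, each of (b) and (c) implies (d). Assume (d). The two sides of
(b), as functions of $j$, solve $YL=0$ and agree on $J_i$. The two sides of (c),
as functions of $i$, solve $LX=0$ and agree on $I_{j+n}$. So (b) and (c) hold by
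Lemma~\ref{Init}.

Condition (c) says that $G^+(\Id-\tau)=G^-(\Id-\tau)$. If it holds, this array
is a band array $M$ with $LM=\Id-\tau$. Conversely, multiplying the identity in
(e) by $G^+$ and by $G^-$ gives $G^\pm(\Id-\tau)=M$, and hence (c).

Since $G^+$ is the part of $F$ of degree $\geq0$, conditions (c) and (b) show
that both $G^+(\Id-\tau)$ and $(\Id-\tau)G^+$ are equal to the strip. This
proves the last assertion.
\end{proof}

In particular, a Hill operator commutes with $\tau$, because
$L(\Id-\tau)=LML=(\Id-\tau)L$. So its coefficients are (anti)periodic.

\begin{thm}\label{Gale}
Let $M$ be the strip of a Hill operator $L$, and put
$\check M_{ij}=(-1)^{i-j}M_{ij}$. Then $L\mapsto\check M$ is an involutive
isomorphism $\E_{p|q,n}\simeq\E_{n-p|n-q,n}$.
\end{thm}

\begin{proof}
By~\eqref{Bot}, $M^{\mu\nu}$ has degree at most $\min(n-d_\mu,n-d_\nu)$. The
parts of degree $n$ of $LM$ and $ML$ give
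\begin{equation}\label{Lead}
\Lambda_i(L)\,\Lambda'_{i-n}(M)=\Lambda_i(M)\,\Lambda'_{i-n}(L)=-\sigma.
\end{equation}
So $M$ and $\check M$ are operators of type $(n-p|n-q)$. We have
$\check M\check L=\Id-(-1)^n\tau$, and $(-1)^n\sigma$ is the sign matrix of this
type. By Proposition~\ref{Crit}, $\check M$ is a Hill operator with strip
$\check L$.
\end{proof}

\subsection{The supervariety $\E_{p|q,n}$}

\begin{prop}\label{Smooth}
Over $\C$, the space $\E_{p|q,n}$ is a smooth affine supervariety of dimension
$$
p(n-p)+q(n-q)\ \big|\ 2\min(p,q)\,\bigl(n-\max(p,q)\bigr).
$$
\end{prop}

\begin{proof}
The operators commuting with $\tau$ form a principal open subset of an affine
superspace of dimension $n(p+q)\,|\,2nd$. Put $g_i=\cA_i\cdots\cA_1$. Then
$\E_{p|q,n}$ is a fiber of the monodromy map $L\mapsto g_n\in\mathrm{GL}(p|q)$.
It is nonempty, as one sees by taking constant coefficients with suitable roots
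of unity as characteristic roots. It suffices to show that this map is a
submersion at each $\C$-point of the fiber.

At such a point the odd coefficients vanish. Varying $L^{\mu\nu}_{it}$ changes
$g_n$ in the direction
\begin{equation}\label{Diff}
g_n^{-1}\,\delta g_n=g_i^{-1}\,\delta\cA_i\,g_{i-1}=-y_{i\mu}\,x_{t\nu},
\end{equation}
where $y_{i\mu}=F[I_0,(i,\mu)]$ and $x_{t\nu}=F[(t,\nu),J_1]P_{0,1}^{-1}$. Both
sequences are (anti)periodic, so all pairs with
$1\leq i-t\leq\min(d_\mu,d_\nu)$ occur, up to sign. By Proposition~\ref{Fund},
any $d_\mu$ consecutive vectors $y_{i\mu}$ form a basis of the columns of parity
$\mu$, and likewise for the rows $x_{t\nu}$. If $d_\nu\leq d_\mu$, then for each
$i$ the available $x_{t\nu}$ form a basis. Otherwise, for each $t$ the available
$y_{i\mu}$ form a basis. In both cases the matrices~\eqref{Diff} span the
$(\mu,\nu)$ block of $\mathfrak{gl}(p|q)$.
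\end{proof}

\section{Superfriezes of arbitrary order}\label{FrSec}

We first define superfriezes as tilings of the plane, which is convenient for
all types at once. We then show that in half-integer order they are already
determined by a rule on a strip, as in Coxeter's original definition.

\subsection{The definition}

Recall that an $\SL_p$-frieze is bounded on each side by a row of $1$'s and
$p-1$ rows of $0$'s, and that its adjacent $p\times p$ minors equal $1$. It is
tame if its adjacent minors of size $p+1$ vanish~\cite{BR,MOST}.

\begin{defn}\label{FrDef}
A \emph{tame superfrieze of type $(p|q)$}, with parameter $n$, is an array $F$
such that:
\begin{enumerate}
\item[(F1)] every block $P_{ij}$ is invertible;
\item[(F2)] in every block $F[I_{i-1}\cup I_i,\,J_j\cup J_{j+1}]$, all rows are
left linear combinations of the rows in $I_{i-1}$;
\item[(F3)] the boundary conditions \eqref{Top} and \eqref{Bot} hold.
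\end{enumerate}
It is \emph{unimodular}, or an \emph{$\SL(p|q)$-frieze}, if $\Ber P_{ij}=1$ for
all $i,j$.
\end{defn}

Condition (F2) is the vanishing of a $2\times2$ Schur complement. So tame
superfriezes are the $\Rc$-points of an affine superscheme. Periodicity is not
part of the definition.

\subsection{The isomorphism with $\E_{p|q,n}$}

\begin{thm}\label{Iso}
For all $p,q\geq1$ and $n>\max(p,q)$, taking the fundamental array is an
isomorphism from $\E_{p|q,n}$ to the space of tame superfriezes of type $(p|q)$.
Unimodular operators correspond to unimodular superfriezes.
\end{thm}

\begin{proof}
By Propositions~\ref{Fund} and~\ref{Crit}, the fundamental array of a Hill
operator is a tame superfrieze. It determines the operator, since it determines
$G^+$.

Conversely, let $F$ be a tame superfrieze. By (F1) and (F2), the invertible
matrix $\cA_i=P_{ij}P_{i-1,j}^{-1}$ does not depend on $j$. Its two rows with
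index $i$ give an array $L$ with $LF=0$ and $L_{ii}=\Id$, such that $L^{\mu\nu}$
is supported in degrees $0,\ldots,d_\nu$. The matrices $\Lambda_i$ are
invertible because the $\cA_i$ are. We must show that $L^{\mu\nu}$ also has
degree at most $d_\mu$.

Write $F=F^+-F^-$, where $F^+$ is the part of degree $\geq0$. By~\eqref{Top},
$(F^-)^{\mu\nu}$ is supported in degrees $\leq-\max(d_\mu,d_\nu)$. So $LF^-$ is
supported in degrees $\leq0$. On the other hand, $LF^+$ is supported in degrees
$\geq0$, with diagonal blocks $\Id$. The two arrays are equal, and hence
$LF^+=LF^-=\Id$.

In degree $0$, the identity $LF^-=\Id$ shows that the entries
$(F^-)^{\mu\mu}_{i-d_\mu,i}$ are the diagonal entries of $\Lambda_i^{-1}$. So
they are invertible. Therefore $F^-\Delta$ is supported in degrees $\leq0$ and
has invertible diagonal blocks. It follows that $L=\Delta(F^-\Delta)^{-1}$,
which gives the required bound.

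Thus $L$ is an operator of type $(p|q)$, with $G^\pm=F^\pm$. It is a Hill
operator by Proposition~\ref{Crit}(d). The bijection is natural in $\Rc$, so it
is an isomorphism of superschemes. The last assertion is part of
Proposition~\ref{Fund}.
\end{proof}

\subsection{Periodicity and glide symmetry}

The block $P_{ij}$ has $F_{ij}$ in one of its corners. Let $F^*_{ij}$ be the
corresponding corner of $P_{ij}^{-1}$, that is, its block in the rows
$(j,0),(j,1)$ and the columns $(i,0),(i,1)$. We call $F^*$ the \emph{dual} of
$F$. Classically it is the array of adjacent minors of size $p-1$, up to sign.

\begin{thm}\label{Glide}
Every tame superfrieze satisfies
$$
F_{i+n,j+n}=\sigma F_{ij}\sigma,\qquad F^*_{ij}=F_{ji}=F_{j,\,i-n}\,\sigma.
$$
Thus it is periodic up to signs, and the glide reflection
$(i,j)\mapsto(j,i-n)$ exchanges it with its dual.
\end{thm}

\begin{proof}
By Theorem~\ref{Iso}, $F$ is the fundamental array of a Hill operator. The first
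and the last equalities follow from Proposition~\ref{Crit}(b),(c). For the
remaining one, take the block of~\eqref{Rank} with row index $j$ and column
index $i$. By~\eqref{Top}, the matrix $F[j,J_j]$ is $\Id$ in the two columns
with index $j$ and zero elsewhere. Likewise, $F[I_i,i]$ is $\Id$ in the two rows
with index $i$ and zero elsewhere. So this block of~\eqref{Rank} reads
$F_{ji}=F^*_{ij}$.
\end{proof}

\subsection{The frieze rule in half-integer order}

Let $p=q+1$ and $k=2q+1$, and put $h=2n-k-1\geq2$. Give row $(i,\mu)$ the number
$2i-\mu$, and column $(j,\nu)$ the number $2j+\nu$. An array becomes a matrix
$(x_{rs})$ with a checkerboard of parities, and the windows become intervals:
$$
I_i=[2i-k+1,\,2i],\qquad J_j=[2j,\,2j+k-1].
$$
An \emph{$l$-block} is a submatrix with $l$ consecutive rows and $l$ consecutive
columns. Its \emph{level} is the value of $r-s$ on its main diagonal. It is an
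\emph{even} block if its first row and its first column have even numbers.

\begin{defn}
A \emph{pattern of order $\frac k2$} is a family $(x_{rs})$, defined for
$-k\leq r-s\leq h+k$, with $x_{rs}\in\Rc$ of parity $r+s$, that satisfies the
boundary conditions
$$
\begin{array}{ll}
x_{r,r-h}=1&\text{for all }r,\\[2pt]
x_{rr}=1&\text{for even }r,\\[2pt]
x_{r,r+2}=1,\quad x_{r,r-2n+2}=(-1)^{q-1}&\text{for odd }r,\\[2pt]
x_{rs}=0&\text{for all other }r,s\text{ with }r-s\notin[0,h],
\end{array}
$$
and the following \emph{frieze rule} for every $k$-block of level in $[0,h]$.
\begin{enumerate}
\item[(R1)] If the block is even, then it is invertible with Berezinian $1$.
\item[(R2)] If its first row has an odd number, then its rows satisfy a left
linear relation whose first and last coefficients are invertible.
\item[(R3)] If its first column has an odd number, then its columns satisfy a
right linear relation whose first and last coefficients are invertible.
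\end{enumerate}
A pattern is \emph{generic} if all its $(k-1)$-blocks of level in $[0,h]$ are
invertible. It is \emph{tame} if, in every even $(k+2)$-block of level in
$[2,h-2]$, the last two rows are left linear combinations of the first $k$ rows.
\end{defn}

In short, the even $k$-blocks are unimodular and all the others are degenerate.
In a generic pattern, the rule expresses a corner entry of each $k$-block
through its other entries.

\begin{thm}\label{RuleThm}
\textup{(i)} Every generic pattern of order $\frac k2$ is tame.

\textup{(ii)} Restriction is a bijection from $\SL(q+1|q)$-friezes to tame
patterns of order $\frac k2$.

Consequently every generic pattern comes from a unique unimodular Hill operator,
and has the periodicity and the glide symmetry of Theorem~\ref{Glide}.
\end{thm}

\begin{proof}[Proof of \textup{(i)}]
Let $Z$ be an even $(k+2)$-block of level $\ell\in[2,h-2]$. Number its rows and
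columns $0,\ldots,k+1$. All the blocks used below have level in
$[\ell-2,\ell+2]\subset[0,h]$.

Rule (R2) applies to the three $k$-blocks of $Z$ with rows $1,\ldots,k$. In each
of them it expresses row $k$ through rows $1,\ldots,k-1$. Two consecutive blocks
share $k-1$ columns, on which rows $1,\ldots,k-1$ form an invertible matrix. So
the three expressions coincide, and hold on all of $Z$. In the same way,
column $k$ is a combination of columns $1,\ldots,k-1$ on all of $Z$.

Let $Q$ be the invertible block with rows and columns $1,\ldots,k-1$. Its Schur
complement in $Z$ has rows and columns $0,k,k+1$, and we have shown that its row
$k$ and its column $k$ vanish. What remains is a matrix $(z_{uv})$ of even
elements, with $u,v\in\{0,k+1\}$.

Rows $2,\ldots,k$ of $Z$ are obtained from rows $1,\ldots,k-1$ by an invertible
matrix $U$. The columns are related similarly by an invertible matrix $U'$. So
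the Berezinians of the four even $k$-blocks of $Z$ are
$$
\rho_u\,\rho'_v\,z_{uv}\Ber Q,\qquad\text{where}\quad
\rho_0=\rho'_0=1,\quad\rho_{k+1}=\pm\Ber U,\quad\rho'_{k+1}=\pm\Ber U'.
$$
By (R1) they are all equal to $1$. Hence the second row of $(z_{uv})$ is a
multiple of the first. This means that row $k+1$ of $Z$ is a combination of rows
$0,\ldots,k-1$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $F$ be an $\SL(q+1|q)$-frieze, with operator $L$ and strip $M$.
By~\eqref{Lead}, the leading coefficients of $M$ are equal to $1$. Together
with~\eqref{Top} and~\eqref{Bot}, this gives the boundary conditions of a
pattern. Rule (R2) is an odd row of the identity $LF=0$, and (R3) is an odd
column of $FL=0$. So the restriction of $F$ is a tame pattern. It determines
$M$, and therefore $L$.

Conversely, take a tame pattern. We construct its operator in three steps.
Fix $i$ and put $r=2i$.

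\emph{Step 1: the recurrence.} The even $k$-blocks with rows
$I_{i-1}=[r-k-1,r-2]$ and levels $0,2,\ldots,h-2$ are invertible. On the columns
of each of them, rows $r-1$ and $r$ are unique combinations of the rows
$I_{i-1}$. By tameness, the coefficients are the same for all these blocks. We
obtain two relations, which we call \emph{odd} and \emph{even}, valid on the
columns $[r-2n+2,\,r-2]$.

By (R2) and uniqueness, the odd relation does not involve row $r-k-1$, and its
coefficient at row $r-k$ is invertible. So the two relations have the
form~\eqref{Sys}, with $b^q_i$ invertible. By (R1), the transfer matrix has
Berezinian $1$, that is, $a^p_i=-b^q_i$. As $i$ varies, we get an operator $L$
of type $(q+1|q)$.

\emph{Step 2: both relations hold on the columns $r-1$ and $r-2n+1$.} Suppose
that (R3) applies to a block. Suppose also that a relation involves only rows of
this block, and rows that vanish on its columns. If the relation holds on all
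the columns of the block except the first, or except the last, then by (R3) it
holds on all of them. We apply this to the columns
$$
C'=[r-k,\,r-1],\qquad C''=[r-2n+1,\,r-2n+k].
$$
For the odd relation, use the rows $[r-k,r-1]$. The two blocks have levels $0$
and $h$. For the even relation on $C''$, use the rows $[r-k-1,r-2]$. The block
has level $h-1$, and row $r$ vanishes on $C''$. For the even relation on $C'$,
first eliminate row $r-k$ by means of the odd relation, and then use the rows
$[r-k+1,r]$. The block has level $1$, and row $r-k-1$ vanishes on $C'$.

\emph{Step 3: closing up.} Let $M$ be the array that agrees with the pattern in
degrees $0\leq i-j<n$ and vanishes in the other degrees. Then $M_{ii}=\Id$. The
only nonzero entries of the pattern that are omitted from $M$ are the entries
$(-1)^{q-1}$ in row $(i,1)$ and column $(i-n,1)$. The columns $[r-2n+1,r-1]$ are
the $(j,\nu)$ with $i-n<j<i$, together with $(i-n,1)$. So Steps 1 and 2 give
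$$
(LM)_{ij}=0\quad(0<i-j<n),\qquad
(LM)^{01}_{i,i-n}=0,\qquad(LM)^{11}_{i,i-n}=(-1)^q.
$$
By the boundary conditions, $M$ is an operator of type $(n-p|n-q)$ with leading
coefficients $1$. Hence $LM$ vanishes in degrees $>n$, and
$(LM)_{i,i-n}=\Lambda_i(L)\Lambda'_{i-n}(M)$ is upper triangular with diagonal
$(a^p_i,b^q_i)$. It follows that $b^q_i=(-1)^q$ and $a^p_i=(-1)^p$, and that
$LM=\Id-\tau$. By Proposition~\ref{Crit}, $L$ is a unimodular Hill operator with
strip $M$.
\end{proof}

\begin{rem}\label{LastRow}
By~\eqref{Lead} and periodicity, the \emph{last odd row} $r-s=h-1$ of a tame
pattern consists of the entries
$$
F^{01}_{i+n-p,\,i}=(-1)^p\beta^q_i,\qquad
F^{10}_{i+n-q,\,i+1}=(-1)^q\gamma^q_i.
$$
By Section~\ref{OrderSec}, the Hill operators of the form~\eqref{Lk} therefore
correspond exactly to the tame patterns in which these two neighboring entries
are equal for every $i$.
\end{rem}

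\subsection{Order $\frac32$}

A superfrieze of width $m=n-3$ in the sense of~\cite{MOT} has even entries
$f_{i,j}$ and odd entries $\varphi_{i,j}$. It is bounded on each side by an even
row of $1$'s, an odd row of $0$'s and an even row of $0$'s. Each of its diamonds
has even entries $A,B,C,D$ and odd entries $\Xi,\Psi,\Phi,\Sigma$, subject to
\begin{equation}\label{OldRule}
AD-BC=1+\Sigma\Xi,\qquad A\Sigma-C\Xi=\Phi,\qquad B\Sigma-D\Xi=\Psi.
\end{equation}
To pass to our notation, put
$$
F^{00}_{ij}=f_{j+1,i},\qquad F^{10}_{ij}=\varphi_{j+1,i},\qquad
F^{01}_{ij}=-\varphi_{j+\frac32,\,i+\frac12},
$$
and insert the entry $F^{11}_{ij}=E=1+\Xi\Sigma$ at the center of each diamond.
The diamonds become the blocks
\begin{equation}\label{Diam}
P_{ij}=\begin{pmatrix}A&-\Xi&B\\ \Phi&E&\Psi\\ C&-\Sigma&D\end{pmatrix},
\qquad1\leq i-j\leq n-1,
\end{equation}
and~\eqref{OldRule} says that they belong to $\OSp(1|2)$. We call the
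superfrieze \emph{tame} if (F2) holds for every $5\times5$ block made of four
diamonds.

\begin{thm}\label{Three}
A superfrieze in the sense of~\cite{MOT} is part of the fundamental array of a
Hill equation~\eqref{Hill3} if and only if it is tame. This is a bijection
between tame superfriezes and points of $\E_n$. Every tame superfrieze satisfies
$$
f_{i,j}=f_{j-m-1,i-2},\quad
\varphi_{i,j}=\varphi_{j-m-\frac32,i-\frac32},\quad
\varphi_{i+\frac12,j+\frac12}=-\varphi_{j-m-1,i-1}.
$$
A superfrieze is tame whenever none of the entries $f_{i,j}$ between its rows of
$1$'s is a zero divisor.
\end{thm}

\begin{proof}
Put
$$
\cA(a,\beta)=\begin{pmatrix}0&0&1\\0&1&\beta\\-1&-\beta&a\end{pmatrix},\quad
S=\begin{pmatrix}0&0&-1\\0&1&0\\1&0&0\end{pmatrix},\quad
\hat\sigma=\diag(-1,1,-1).
$$
By~\eqref{OldRule}, the matrices $\cA(a,\beta)$ are exactly the elements of
$\OSp(1|2)$ with first row $(0,0,1)$. The fundamental array of~\eqref{Hill3} has
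$P_{jj}=S$ and $P_{ij}=\cA(a_i,\beta_i)P_{i-1,j}$. So all its blocks lie in
$\OSp(1|2)$, and a Hill equation gives a tame superfrieze.

Conversely, take any superfrieze and add one more row of diamonds on each side,
namely $P_{jj}=S$ and $P_{j+n,j}=\hat\sigma S$. These agree with their
neighbors. The first row of $P_{ij}$ is the last row of $P_{i-1,j}$, so
$$
P_{ij}=\cA(a_{ij},\beta_{ij})\,P_{i-1,j},\qquad1\leq i-j\leq n,
$$
for some $a_{ij},\beta_{ij}$. Compare these identities for $j$ and $j+1$ on
their common column. With $f=F^{00}_{i-1,j+1}$, we get
$(\beta_{ij}-\beta_{i,j+1})f=0$. If the two $\beta$'s agree, we also get
$(a_{ij}-a_{i,j+1})f=0$. So the coefficients agree when $f$ is not a zero
divisor. This covers $i-j=2$ and $i-j=n$, where $f=1$. For $2<i-j<n$, their
agreement is precisely tameness. This proves the last assertion.

For a tame superfrieze, the coefficients thus depend only on $i$. The
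fundamental array of the resulting equation~\eqref{Hill3} contains the
superfrieze. The identities $P_{j+n,j}=\hat\sigma P_{jj}$ say that it is a Hill
equation.

Finally, the formula for the inverse in the Appendix gives
$F^*_{ij}=\left(\begin{smallmatrix}-B&-\Psi\\ \Xi&E\end{smallmatrix}\right)$.
Theorem~\ref{Glide} then reads
$$
B=f_{i-n+1,j},\qquad\Psi=\varphi_{i-n+\frac32,j+\frac12},\qquad
\Xi=-\varphi_{i-n+1,j}.
$$
Since $B=f_{j+2,i-1}$, $\Psi=\varphi_{j+2,i}$ and
$\Xi=\varphi_{j+\frac32,i-\frac12}$, these are the three stated relations.
\end{proof}

The three relations are those proved in~\cite{MOT} for invertible even entries.

\begin{ex}
Tameness cannot be dropped, for the same reason as in the classical
case~\cite{MOST}. Let all odd entries vanish, and take the three even rows
$(\ldots,0,0,\ldots)$, $(\ldots,-1,-1,\ldots)$ and
$(\ldots,t_1,0,t_2,0,\ldots)$. The rule~\eqref{OldRule} holds for arbitrary
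$t_i$, so this superfrieze need not be periodic.
\end{ex}

\subsection{Order $\frac52$ and $2$-friezes}

A classical $2$-frieze~\cite{MOT2} consists of two interlaced arrays, in which
each entry is the determinant of its four neighbors. The conjecture
of~\cite[\S3.2]{MOT} does not specify which analog is meant. We take a
\emph{super $2$-frieze} to be a pair $(F,F^*)$, where $F$ is an
$\SL(3|2)$-frieze. By Theorem~\ref{Glide}, each of the two arrays is obtained
from the other by inverting adjacent $5\times5$ blocks, and a glide reflection
exchanges them. By Cramer's rule,
$$
(F^*)^{00}_{ij}=\Ber\,(x_{rs})_{\,2i-4\leq r\leq2i-1,\ \ 2j+1\leq s\leq2j+4}.
$$
If the odd entries vanish, this is the classical $2$-frieze rule
$$
(F^*)^{00}_{ij}=F^{00}_{i-2,j+1}F^{00}_{i-1,j+2}-F^{00}_{i-2,j+2}F^{00}_{i-1,j+1}.
$$
With this definition the conjecture holds, in the following form.

\begin{cor}
The equations~\eqref{Hill5} whose solutions all satisfy $V_{i+n}=V_i$ and
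$W_{i+n}=-W_i$ are in bijection with the super $2$-friezes in which the last odd
row of $F$ vanishes and $F^{00}_{i-3,\,i-n+1}=1+F^{11}_{i,\,i-1}$ for all $i$.
\end{cor}

\begin{proof}
By Remark~\ref{LastRow}, the first condition means that $\beta^2=\gamma^2=0$.
The parts of degrees $n-1$ and $1$ of $LM=\Id-\tau$ then give
$a^2_i=F^{00}_{i-3,i-n+1}$ and $b^1_i=-F^{11}_{i,i-1}$. So the second condition
means that $a^2+b^1=1$. Now apply Theorem~\ref{Iso}.
\end{proof}

\section{The supervariety $\E_n$}\label{EnSec}

In this section we work over $\C$ and answer the two remaining questions
of~\cite{MOT} on the equation~\eqref{Hill3}.

\subsection{The linear system for the odd variables}

Problem~2 of~\cite{MOT} asks whether the $\beta_i$ satisfy a linear system whose
matrix is a frieze. Summing the relations
$\varphi_{j,i}-\varphi_{j,i-1}=\beta_if_{j,i-1}$ over a period gives
\begin{equation}\label{Lin}
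\sum_{i=j}^{j+n-1}f_{j,i-1}\,\beta_i=0\qquad\text{for all }j.
\end{equation}
The coefficients here are the entries of the superfrieze itself. The examples
in~\cite{MOT} suggest using a Coxeter frieze instead. So let $\cS_n$ be the
supervariety of pairs $(f,\beta)$, where $f$ is a tame Coxeter frieze of width
$n-3$, and $\beta$ is an odd $n$-antiperiodic solution of~\eqref{Lin}.

\begin{thm}
The supervarieties $\E_n$ and $\cS_n$ are isomorphic if and only if
$n\not\equiv2\pmod4$.
\end{thm}

\begin{proof}
The supervariety $\E_n$ is a fiber of the monodromy map $\C^{n|n}\to\OSp(1|2)$.
At a $\C$-point of this fiber, let $v_i\in\C^2$ be formed by a basis of
solutions of $V_i=a_iV_{i-1}-V_{i-2}$. Identify the even part of
$\mathfrak{osp}(1|2)$ with $\mathrm{Sym}^2\C^2$, and its odd part with $\C^2$.
By~\eqref{Diff}, the differential sends $\partial/\partial a_i$ to $v_{i-1}^2$
and $\partial/\partial\beta_i$ to $v_{i-1}$.

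The odd part of the differential is onto, and its kernel is given
by~\eqref{Lin}. The even part is onto as soon as the $v_i$ have three distinct
directions, that is, unless all the $a_i$ vanish. The point $a=0$ lies on $\E_n$
exactly when $n\equiv2\pmod4$.

For all other $n$, then, $\E_n$ is smooth and affine, and its associated graded
supervariety is $\cS_n$. A smooth affine supervariety is isomorphic to its
associated graded, because the obstructions lie in the first cohomology of
coherent sheaves on the reduced space; see~\cite[Ch.~4, \S2]{Man}
or~\cite[\S2]{DW}.

Now let $n\equiv2\pmod4$, so that $n\geq6$. Let $\Rc=\C[\theta,\eta]$ with
$\theta,\eta$ odd. Every point of $\cS_n$ over $\Rc/(\theta\eta)$ lifts to
$\Rc$, since its frieze has entries in $\C$. We show that this fails for $\E_n$.
Take
$$
a=0,\qquad\beta_1=\beta_3=\theta,\qquad\beta_2=\beta_4=\eta,\qquad
\beta_5=\cdots=\beta_n=0.
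$$
This is a point of $\E_n$ over $\Rc/(\theta\eta)$, because $v_0+v_2=v_1+v_3=0$.
A lift would have the same $\beta_i$, and $a_i\in\C\,\theta\eta$. Its solution
with $V_{-1}=W_0=0$ and $V_0=1$ has $V_i\in\C\,\theta\eta$ for odd $i$, and
$$
W_1=W_2=\theta,\qquad V_2=-1+\theta\eta,\qquad W_3=W_4=0,\qquad
V_4=1-\theta\eta.
$$
Hence $V_n=-1+\theta\eta\neq-V_0$, a contradiction.
\end{proof}

\subsection{The supermoduli space $\gM_{0,n}$}

Problem~3 of~\cite{MOT} asks whether $\gM_{0,n}$ is open and dense in $\E_n$.
Here $\gM_{0,n}$ is the quotient stack of the space of $n$ distinct points of
$\pP^{1|1}$ by $\OSp(1|2)$; see~\cite{Wit,KSY}. A related description of
superfriezes by decorated super Teichm\"uller spaces is given in~\cite{MOZ}. Let
$\E_n^\circ\subset\E_n$ be the open set on which all the $f_{i,j}$ between the
rows of $1$'s are invertible. Let $\{\pm1\}$ act on $\E_n$ by
$\beta\mapsto\pm\beta$.

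\begin{thm}
There is a natural map $\E_n^\circ\to\gM_{0,n}$. For odd $n$, the set
$\E_n^\circ$ is dense in $\E_n$, and the map induces an isomorphism
$[\E_n^\circ/\{\pm1\}]\simeq\gM_{0,n}$. For even $n$, its image is a
hypersurface.
\end{thm}

\begin{proof}
The group $\OSp(1|2)$ acts on even rows $x=(x_1,\xi,x_2)$, and preserves the
form $\omega(x,x')=x_1x_2'-x_2x_1'+\xi\xi'$. By~\eqref{OldRule}, an element of
the group is determined by its first and last rows $x,x'$, subject only to
$\omega(x,x')=1$.

Let $\mathcal Z$ be the space of sequences of even rows with
$\omega(x_{i-1},x_i)=1$ and $x_{i+n}=-x_i$. Let $g_i\in\OSp(1|2)$ have first row
$x_{i-1}$ and last row $x_i$. Then $g_i=\cA(a_i,\beta_i)g_{i-1}$ for unique
$a_i,\beta_i$, and $g_{i+n}=\hat\sigma g_i$. Hence
$\mathcal Z\simeq\E_n\times\OSp(1|2)$, equivariantly. Normalizing $g_j=S$, we
see that $F^{00}_{ij}=\omega(x_{j-1},x_i)$. So $\E_n^\circ$ corresponds to the
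sequences whose $n$ points in $\pP^{1|1}$ are distinct. This defines the map.

Now take $n$ points of $\pP^{1|1}$, with cyclically consecutive points distinct.
Choose local lifts $y_i$ with $y_{i+n}=-y_i$, and put
$\omega_i=\omega(y_{i-1},y_i)$. The lifts that lie in $\mathcal Z$ are
$x_i=\lambda_iy_i$, where $\lambda_i$ is $n$-periodic and
$\lambda_{i-1}\lambda_i\omega_i=1$.

For odd $n$, these equations determine $\lambda_1^2$, and $\lambda_1$ determines
the other $\lambda_i$. So $\mathcal Z$ is a double cover of the space of such
configurations. The deck transformation $x\mapsto-x$ replaces $g_i$ by
$\hat\sigma g_i$, and hence $\beta_i$ by $-\beta_i$. This gives the isomorphism.
Density holds because configurations of distinct points are dense.

For even $n$, the equations can be solved exactly on the hypersurface
$\omega_1\omega_3\cdots\omega_{n-1}=\omega_2\omega_4\cdots\omega_n$.
\end{proof}

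\section{Open problems}\label{OpenSec}

Unlike $\E_{p|q,n}$, the space of unimodular Hill operators need not be smooth.
For type $(2|1)$ and $n=3$, the identity $LM=\Id-\tau$ gives $a^1_i=-1$,
$\beta^1_i=(-1)^i\beta$ and $\gamma^1_i=(-1)^i\gamma$, with the relation
$\beta\gamma=0$. This relation becomes trivial on $\E_3$, where $\gamma=-\beta$.

\begin{pb}
Describe the singularities of the space of $\SL(p|q)$-friezes.
\end{pb}

The superfriezes of~\cite{MOT} also exhibit a Laurent phenomenon, which we have
not extended.

\begin{pb}
Find coordinates on $\E_{p|q,n}$ in which all the entries of the superfrieze are
Laurent polynomials, and mutation rules that relate them.
\end{pb}

\section*{Appendix: Facts on supermatrices}

\noindent\textbf{Berezinians.}
We refer to~\cite{Ber,Man}. The odd elements of $\Rc$ square to zero and
generate a nil ideal. So an even square supermatrix
$P=\left(\begin{smallmatrix}P^{00}&P^{01}\\P^{10}&P^{11}\end{smallmatrix}\right)$
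is invertible if and only if $P^{00}$ and $P^{11}$ are. When $P^{11}$ is
invertible, put
$$
N=P^{00}-P^{01}(P^{11})^{-1}P^{10},\qquad\Ber P=\det N/\det P^{11}.
$$
We always list the even indices in increasing order, and likewise the odd ones.
The Berezinian is multiplicative. For a block triangular matrix, it is the
product of the Berezinians of the diagonal blocks. If $P$ is invertible, the
even-even block of $P^{-1}$ is $N^{-1}$. So Cramer's rule holds for this block,
with Berezinians in place of determinants.

\medskip
\noindent\textbf{The supergroup $\OSp(1|2)$.}
In a basis ordered as even, odd, even, this group consists of the
matrices~\eqref{Diam} that satisfy~\eqref{OldRule} and $E=1+\Xi\Sigma$;
see~\cite[Appendix~1]{MOT}. These relations imply $\Phi\Psi=\Xi\Sigma$, and
multiplying out gives
$$
\begin{pmatrix}A&-\Xi&B\\ \Phi&E&\Psi\\ C&-\Sigma&D\end{pmatrix}^{-1}
=\begin{pmatrix}D&-\Psi&-B\\-\Sigma&E&\Xi\\-C&\Phi&A\end{pmatrix}.
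$$

\end{document}
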